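\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{remark}{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\numberwithin{equation}{section}

\begin{document}
\title{N\'eron component groups and traces of rational points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Halle and Nicaise on the growth of the N\'eron component group of an abelian variety under base change, and we deduce the rationality of the N\'eron component series. The proof descends from the case of semi-abelian reduction by taking traces of rational points. We also show, by counterexamples, that the original statement needs two corrections when the residue field is imperfect.
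\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be an abelian variety over a complete discretely valued field $K$ whose residue field $k$ is separably closed, of characteristic exponent $p$. Write $\phi(A)$ for the number of components of the special fiber of its N\'eron model, and $t(A)$ for the toric rank of that fiber. Let $L$ be the smallest separable extension of $K$ over which $A$ has semi-abelian reduction. One calls $A$ \emph{tamely ramified} if $[L:K]$ is prime to $p$.

Consider a finite separable extension $K'/K$ whose degree $d$ is prime to $[L:K]$. The main theorem of Halle and Nicaise \cite[5.7]{HN} states that the component group of $A$ injects into that of $A\times_K K'$, and that
\begin{equation}\label{eq-intro}
\phi(A\times_K K')=d^{t(A)}\phi(A)
\end{equation}
if $A$ is tamely ramified or has potential purely multiplicative reduction. From this they deduce that the \emph{N\'eron component series}
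$$S_\phi(A;T)=\sum_{d>0,\ \gcd(d,p)=1}\phi(A\times_K K(d))\,T^d$$
is rational, and they find its degree and the order of its pole at $T=1$ \cite[6.5]{HN}. Here $K(d)$ is the tame extension of degree $d$. These results enter their proof of the motivic monodromy conjecture for tamely ramified abelian varieties \cite{HN-zeta}.

We give new proofs in Theorems \ref{thm-main} and \ref{thm-series}. For perfect $k$, we recover both statements in full. For imperfect $k$, formula \eqref{eq-intro} is false as it stands, for two reasons. First, $d$ has to be replaced by the ramification index of $K'/K$ (Example \ref{ex-index}). This makes no difference for the extensions $K(d)$. Second, the formula can fail for wildly ramified $A$ with potential purely multiplicative reduction, even when $K'=K(3)$ (Example \ref{ex-wild}). The proof of that case in \cite[5.5(3)]{HN} invokes a result of B\'egueri \cite{begueri} which assumes that $k$ is algebraically closed. For arbitrary $k$, we prove injectivity for every $A$, the corrected formula for every tamely ramified $A$, and the corrected formula up to a power of $p$ for every $A$. Example \ref{ex-wild} also invalidates the proof of \cite[6.5]{HN} when $k$ is imperfect and $A$ is wildly ramified. In that case we obtain only a sufficient condition for rationality.

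The proof in \cite{HN} uniformizes $A$ over $K$ and compares component groups by means of the sheaf-theoretic N\'eron models of Bosch and Xarles \cite[\S4]{BX} on the smooth rigid and formal sites. It further requires a study of N\'eron $lft$-models of semi-abelian varieties, Grothendieck's $\ell$-adic formula for the component group, and B\'egueri's formula for tori. The later treatment in \cite{HN-book}, which covers semi-abelian varieties, also rests on sheaf-theoretic N\'eron models. We need none of these tools. We use uniformization only over $L$ and $L'=LK'$, and only on rational points. There the cokernel of the map on component groups is visibly $Y/rY$, for a lattice $Y$ and the ramification index $r$. The trace carries this computation down to $K$, and the obstruction lies in a single Tate cohomology group of $A(L')/A(L)$. The period lattice cancels in this quotient, which makes the obstruction easy to control.

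The ingredients are classical. The use of Weil restriction and traces to study component groups goes back to Edixhoven, Liu and Lorenzini \cite{ELL} and to unpublished work of McCallum, and a trace map on sheaves is used in \cite{HN}. The description of the component group for semi-abelian reduction is due to Grothendieck and Raynaud \cite[IX]{sga7}, \cite{raynaud}. Descent of N\'eron models along tame extensions was studied by Edixhoven \cite{edixhoven}. The cohomological triviality of $L^\times$ is a standard tool for component groups of tori; compare \cite{xarles}. What we add is the application of these ideas to $A(L')/A(L)$, and Example \ref{ex-wild}.

The paper is organized as follows. Section \ref{sec-prelim} recalls uniformization and constructs the trace. Section \ref{sec-main} proves the main theorem and ends with the two examples, on which no proof depends. Section \ref{sec-series} treats the component series.

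\section{Preliminaries}\label{sec-prelim}

\subsection{Notation}
All extensions of $K$ are finite and lie in a fixed separable closure $K^s$. For such an extension $F$, let $R_F$ be its valuation ring and $\Gamma_F=F^\times/R_F^\times$ its value group. The residue field of $F$ is purely inseparable over $k$. It is therefore separably closed, and has a unique $k$-embedding in a fixed algebraic closure $\bar k$.

Let $\cA_F$ be the N\'eron model of $A_F=A\times_K F$, let $\cA_F^o$ be its identity component, and put $A(F)^o=\cA^o_F(R_F)$. Since $\cA_F$ is smooth and $R_F$ is strictly Henselian, the component group is
$$\Phi_F=A(F)/A(F)^o.$$
Let $Y_F$ be the group of cocharacters of $\cA_F^o\times_{R_F}\bar k$. It is a lattice of rank $t(A_F)$. A $K$-automorphism of $F$ acts semi-linearly on $\cA_F$ and trivially on the residue field, so it acts on $Y_F$.

The extension $L/K$ is Galois. We put
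$$G=\Gal(L/K),\qquad e=|G|,\qquad Y=Y_L,$$
and we write $e'$ for the prime-to-$p$ part of $e$. The maximal tame subextension of $L/K$ is $K(e')$. For $F\supset L$ one has $\cA^o_F=\cA_L^o\times_{R_L}R_F$ \cite[7.4.4]{BLR}, and so $Y_F=Y$. The variety $A$ has potential good reduction if $Y=0$, and potential purely multiplicative reduction if $\rank Y=\dim A$.

\subsection{Uniformization}
We use Raynaud's theorem in the following form; see \cite{raynaud}, \cite[\S1]{BL} and \cite[\S1]{BX}.

\begin{theorem}[Raynaud]\label{thm-raynaud}
There exist an extension
$$0\to\cT\to\cE\to\cB\to0$$
of an abelian $R_L$-scheme by a split torus, with the same formal completion as $\cA_L^o$, a subgroup $M\subset\cE(L)$, and for each $F\supset L$ an exact sequence
$$0\to M\to\cE(F)\to A(F)\to0$$
which maps $\cE(R_F)$ onto $A(F)^o$. These data are canonical: the semi-linear action of $G$ on the formal completion extends to $\cE$, and the sequences are compatible with inclusions and with $K$-automorphisms of the fields $F$.
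\end{theorem}

In particular, the cocharacter lattice of $\cT$ is the $G$-module $Y$, and $\cT(F)=Y\otimes F^\times$. Torsors under a split torus over $R_F$ are trivial, so $\cE(R_F)$ surjects onto $\cB(R_F)=\cB(F)$. Hence
\begin{equation}\label{eq-val}
\cE(F)/\cE(R_F)=\cT(F)/\cT(R_F)=Y\otimes\Gamma_F.
\end{equation}

\subsection{Traces}
For an extension $F'/F$, let $\tr_{F'/F}:A(F')\to A(F)$ be the sum over the $F$-embeddings of $F'$ in $K^s$.

\begin{lemma}\label{lem-trace}
Let $F\subset F'$ be extensions of $K$.
\begin{enumerate}
\item We have $A(F)^o\subset A(F')^o$ and $\tr_{F'/F}(A(F')^o)\subset A(F)^o$. Thus inclusion and trace induce maps $\Phi_F\to\Phi_{F'}\to\Phi_F$ whose composite is multiplication by $[F':F]$.
\item If $F'/F$ is Galois with group $\Delta$, then $t(A_F)=\rank\,(Y_{F'})^\Delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
The Weil restriction $\cW=\Res_{R_{F'}/R_F}\cA^o_{F'}$ is a smooth separated group scheme over $R_F$ \cite[6.4.1, 7.6.4, 7.6.5]{BLR}. The Artin ring $R_{F'}\otimes_{R_F}\bar k$ is local, with residue field $\bar k$. Filtering it by the powers of its maximal ideal and using smoothness, we see that $\cW\times\bar k$ is an extension of $\cA^o_{F'}\times\bar k$ by a successive extension of vector groups (as in the proof of \cite[Thm.~1]{ELL}). So $\cW\times\bar k$ is connected, and its cocharacter lattice is $Y_{F'}$.

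The trace comes from the homomorphism $\Res_{F'/F}A_{F'}\to A_F$ which over $K^s$ is the sum $A^{[F':F]}\to A$. By the N\'eron mapping property and connectedness, inclusion and trace extend to homomorphisms
$$\cA_F^o\xrightarrow{\ \iota\ }\cW\xrightarrow{\ \tau\ }\cA^o_F.$$
Taking $R_F$-points gives (1). In the Galois case we have $\tau\iota=|\Delta|$ and $\iota\tau=\sum_{\sigma\in\Delta}\sigma$, since this holds on generic fibers. So $\iota$ identifies $Y_F\otimes\Q$ with $(Y_{F'}\otimes\Q)^\Delta$, which gives (2).
\end{proof}

\section{The component group under base change}\label{sec-main}

Let $K'/K$ be an extension of degree $d$ prime to $e$, and let $r$ be its ramification index. Then $r$ divides $d$, with equality if $k$ is perfect or $d$ is prime to $p$. Put $L'=LK'$. Since $d$ and $e$ are coprime, restriction identifies $\Gal(L'/K')$ with $G$, and $L'/L$ has ramification index $r$. The element $N=\sum_{\sigma\in G}\sigma$ acts as $\tr_{L'/K'}$ on $A(L')$ and as $\tr_{L/K}$ on $A(L)$. We consider the $G$-module
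$$Q=A(L')/A(L)=\cE(L')/\cE(L).$$

The map $Y\otimes\Gamma_L\to Y\otimes\Gamma_{L'}$ is injective with cokernel $Y/rY$. By Theorem \ref{thm-raynaud} and \eqref{eq-val}, the groups $\Phi_L$ and $\Phi_{L'}$ are the quotients of its source and target by the image of $M$. This gives the first of the following exact sequences of $G$-modules. The second follows from \eqref{eq-val} and the snake lemma.
\begin{gather}
0\to\Phi_L\to\Phi_{L'}\to Y/rY\to0,\label{eq-phi}\\
0\to\cE(R_{L'})/\cE(R_L)\to Q\to Y/rY\to0.\label{eq-Q}
\end{gather}

\begin{lemma}\label{lem-tate}
The group $Q^G/NQ$ is killed by $e/e'$. It is zero if $k$ is perfect and $A$ has potential purely multiplicative reduction.
\end{lemma}

\begin{proof}
Multiplication by $e'$ on $\cE$ is finite, \'etale and surjective. As $R_L$ and $R_{L'}$ are strictly Henselian, the groups $\cE(R_L)$ and $\cE(R_{L'})$ are $e'$-divisible and have the same $e'$-torsion. So $e'$ acts bijectively on their quotient. It also acts bijectively on $Y/rY$, hence on $Q$ by \eqref{eq-Q}, and hence on $Q^G/NQ$. This last group is killed by $e$, and therefore by $e/e'$.

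If $A$ has potential purely multiplicative reduction, then $\cE=\cT$ and
$$Q=Y\otimes(L'^\times/L^\times).$$
For a finite Galois extension of complete discretely valued fields with algebraically closed residue field, the multiplicative group is cohomologically trivial \cite[X, \S7]{serre}. So if $k$ is perfect, the $G$-modules $L^\times$ and $L'^\times$ are cohomologically trivial, and so is their quotient. Tensoring with a $\Z$-free $G$-module preserves this property \cite[IX, \S5]{serre}. Thus $Q^G/NQ=\widehat H^0(G,Q)=0$.
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{thm-main}
Let $A$ be an abelian $K$-variety, and let $K'/K$ be a finite separable extension of degree prime to $e$, with ramification index $r$. Then $\Phi_K\to\Phi_{K'}$ is injective, and
$$\phi(A\times_KK')=h\cdot r^{t(A)}\phi(A)$$
for an integer $h$ that is a power of $p$. We have $h=1$ if $A$ is tamely ramified, and also if $k$ is perfect and $A$ has potential purely multiplicative reduction.
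\end{theorem}

\begin{proof}
Suppose that $x\in\Phi_K$ vanishes in $\Phi_{K'}$. Then it vanishes in $\Phi_{L'}$, and so in $\Phi_L$ by \eqref{eq-phi}. Lemma \ref{lem-trace}(1) gives $dx=ex=0$, so that $x=0$.

It remains to count the cokernel $C$ of $\Phi_K\to\Phi_{K'}$. By \eqref{eq-phi}, the cokernel of $\Phi_L\to\Phi_{L'}$ is $D=Y/rY$. By Lemma \ref{lem-trace}(1), inclusion and trace induce maps
$$\iota:C\to D,\qquad\tau:D\to C,\qquad\text{with}\quad\tau\iota=e,\quad\iota\tau=N.$$
Since $e$ is prime to $r$, it acts injectively on $\tau(D)$. So $\iota$ maps $\tau(D)$ isomorphically onto $ND$. The idempotent $N/e$ projects $Y[1/e]$ onto the direct summand $Y^G[1/e]$, whence $ND\cong Y^G/rY^G$. Lemma \ref{lem-trace}(2) now yields
$$|\tau(D)|=r^{t(A)}.$$

Put $h=|C/\tau(D)|$. The group $C/\tau(D)$ is a quotient of
$$A(K')/\bigl(A(K)+NA(L')\bigr),$$
and this group injects into $Q^G/NQ$. Indeed, if $x\in A(K')$ equals $z+Ny$ with $z\in A(L)$ and $y\in A(L')$, then $z$ is fixed by $G$ and so lies in $A(K)$. The assertions on $h$ follow from Lemma \ref{lem-tate}, since $e=e'$ when $A$ is tamely ramified.
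\end{proof}

The next two examples show that both of our changes to the statement of \cite[5.7]{HN} are necessary. The first is elementary, and we claim no novelty for it.

\begin{example}\label{ex-index}
Let $k$ be imperfect. Choose a uniformizer $\pi$ of $K$ and a unit $u$ whose residue is not a $p$-th power. A root of $x^p-\pi x-u$ generates a separable extension $K'$ with $d=p$ and $r=1$. The Tate curve with parameter $\pi$ has $e=1$ and $t(A)=1$, and its component group is trivial over both $K$ and $K'$. So $r$ cannot be replaced by $d$.
\end{example}

\begin{example}\label{ex-wild}
We construct an abelian variety with potential purely multiplicative reduction for which $d=r=3$ and $h>1$. Let $k$ be a separable closure of $\mathbb{F}_2(u_1,u_2)$, so that $1,u_1,u_2,u_1u_2$ are linearly independent over $k^2$. Put $K=k((\pi))$ and $K'=k((\varpi))$ with $\varpi^3=\pi$, and normalize the valuation by $v(\varpi)=1$.

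\smallskip
\emph{Construction.} For $i\in\{0,1,2\}$ and $j\in\{1,2\}$, take a pair of variables $z_{ij}=(x_{ij},y_{ij})$ and put
$$q_{ij}=x_{ij}^2+u_jy_{ij}^2,\qquad n_{ij}=q_{ij}+\delta_{ij}\pi y_{ij}^2+b_{ij}x_{ij}y_{ij}.$$
Here $\delta_{ij}$ is the Kronecker symbol, $b_{12}=\pi^2$, $b_{21}=\pi^3$, and $b_{ij}=\pi^4$ otherwise. Each $n_{ij}$ is the norm form of a separable quadratic extension $L_{ij}/K$. The equations
\begin{equation}\label{eq-torus}
n_{i1}n_{i2}=w_i^2\,n_{01}n_{02}\qquad(i=1,2)
\end{equation}
define a subgroup of $\Gm^2\times\prod\Res_{L_{ij}/K}\Gm$. It is a torus, because over $K^s$ one can solve for a linear factor of $n_{i1}$. Let $X$ be its quotient by the subtorus $\Gm^6$ that rescales the six pairs $z_{ij}$ and adjusts the $w_i$ accordingly. The torus $X$ is isogenous to $\prod(\Res_{L_{ij}/K}\Gm)/\Gm$. It therefore splits over a Galois extension of $2$-power degree, and it is anisotropic over $K'$. The expression $f=x_{01}y_{01}/n_{01}$ defines a regular function on $X$.

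\smallskip
\emph{Claim: the values of $\varpi^{-4}f$ on $X(K')$ are integral, and their residues form the set $\mathbb{F}_4$.} By Hilbert 90, a point of $X(K')$ is represented by a solution of \eqref{eq-torus} in which each $z_{ij}$ is a primitive vector of $R_{K'}^2$. Then all $q_{ij}$, $n_{ij}$ and $w_i$ are units. Let $s$ be the largest integer $\leq0$ such that $v(y_{ij})\geq3+j+s$ for all $i,j$; thus $s\geq-5$. In the $i$-th equation, the terms involving a coefficient $b$ have valuation at least $m_i=9+2i+s$. Hence
$$(q_{i1}q_{i2}-w_i^2q_{01}q_{02})+\pi y_{ii}^2\,q_{i,3-i}\equiv0\pmod{\varpi^{m_i}}.$$
The bracket equals $c_0^2+u_1c_1^2+u_2c_2^2+u_1u_2c_3^2$, where the $c_l$ are the coordinates of $z_{i1}\otimes z_{i2}-w_i\,z_{01}\otimes z_{02}$. Its valuation is $2\min_l v(c_l)$, while the other term is zero or has odd valuation. So both terms vanish modulo $\varpi^{m_i}$, that is,
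$$v(y_{ii})\geq3+i+s/2,\qquad v(c_l)\geq m_i/2>5+s/2.$$
The second inequality shows that $z_{ij}$ is a unit multiple of $z_{0j}$ up to an error of valuation at least $m_i/2$. Together with the first, for $i=1,2$, it gives $v(y_{ij})\geq3+j+s/2$ for all $i,j$. By maximality, $s=0$.

We may now normalize all $x_{ij}$ to $1$. The inequalities above then allow us to write, for $i,j\in\{1,2\}$,
$$y_{0j}=\varpi^{3+j}\xi_j,\qquad y_{ij}=y_{0j}+\varpi^{5+i}\eta_{ij},\qquad w_i=1+\varpi^{5+i}\omega_i$$
with $\xi_j,\eta_{ij},\omega_i\in R_{K'}$. After this substitution the $i$-th equation is divisible by $\varpi^{9+2i}$, and the two quotients reduce modulo $\varpi$ to
$$\xi_1^2=\xi_2,\qquad\xi_2^2=\xi_1.$$
So $\varpi^{-4}f\equiv\xi_1$ has residue in $\mathbb{F}_4$. The Jacobian of the reduced system is invertible, so its four solutions all lift, with $\eta_{ij}=\omega_i=0$. This proves the claim.

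\smallskip
\emph{Conclusion.} The N\'eron model of $X_{K'}$ is smooth, and the reductions of the points of $X(K')$ are dense in its special fiber. By the claim, $\varpi^{-4}f$ extends to this model and is constant on each component of the special fiber. If $\sigma\in\Gal(K'/K)$ sends $\varpi$ to $\zeta\varpi$ with $\zeta\neq1$, then applying $\sigma$ to a point multiplies the residue of $\varpi^{-4}f$ by $\zeta^4=\zeta$. So $\sigma$ acts non-trivially on the component group of $X_{K'}$.

Let $A$ be the twist of the sixth power of the Tate curve with parameter $\pi$ by the Galois action on the cocharacter lattice $\Lambda$ of $X$. It has potential purely multiplicative reduction, $e$ is a power of $2$, and $t(A)=0$. It is the rigid analytic quotient of $X$ by the lattice $\Lambda\otimes\pi^\Z$, which has no non-zero $K'$-point. The quotient map identifies the identity components of the formal N\'eron models \cite[2.3]{BX}. So the component group of $X_{K'}$ injects equivariantly into $\Phi_{K'}$, and $\sigma$ acts non-trivially on $\Phi_{K'}$. Therefore $\Phi_K\to\Phi_{K'}$ is not surjective, and $h>1$.
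\end{example}

\section{Rationality of the component series}\label{sec-series}

Let $\N'$ be the set of positive integers prime to $p$. For $d\in\N'$ we put $A(d)=A\times_KK(d)$, and we let $t_{tame}(A)$ be the maximum of the ranks $t(A(d))$. Lemma \ref{lem-trace}(2), applied to $LK(d)/K(d)$, shows that $t(A(d))$ is the rank of the invariants of $\Gal(L/L\cap K(d))$ in $Y$. Hence
$$t_{tame}(A)=t(A(e')).$$
For tamely ramified $A$, this is the potential toric rank $t(A_L)$.

\begin{theorem}\label{thm-series}
Suppose that $A$ is tamely ramified, or that $k$ is perfect and $A$ has potential purely multiplicative reduction. Put $t=t_{tame}(A)$ and $n=pe$. Then
$$(1-T^n)^{t+1}S_\phi(A;T)\in\Z[T],$$
and the pole of $S_\phi(A;T)$ at $T=1$ has order exactly $t+1$. The degree of $S_\phi(A;T)$ is zero when $p=1$ and $A$ has potential good reduction, and is negative otherwise.
\end{theorem}

\begin{proof}
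Let $c_d$ be the coefficient of $T^d$, for $d>0$. If $d\in\N'$ and $a=\gcd(d,e)$, then $K(a)\subset L$, and $[K(d):K(a)]=d/a$ is prime to $[L:K(a)]=e/a$. Theorem \ref{thm-main} over $K(a)$ gives
\begin{equation}\label{eq-coef}
c_d=(d/a)^{t(A(a))}\phi(A(a)).
\end{equation}
If $d\notin\N'$, then $c_d=0$. So on each residue class modulo $n$, the coefficient $c_d$ is a polynomial in $d$ of degree at most $t$.

Let $c_0$ be the value at $0$ of the polynomial attached to the class of $0$. If $p>1$, then $c_0=0$. If $p=1$, the polynomial is $(d/e)^t\phi(A_L)$, so $c_0$ is an integer that is non-zero precisely when $A$ has potential good reduction. The $(t+1)$-st finite difference of a polynomial of degree at most $t$ vanishes, whence
$$S_\phi(A;T)=-c_0+\frac{P(T)}{(1-T^n)^{t+1}},\qquad P\in\Z[T],\quad\deg P<n(t+1).$$
This proves everything except the lower bound on the order of the pole.

For $d=e'+jn$ with $j\geq0$, formula \eqref{eq-coef} gives $c_d\geq(j+1)^t\geq\binom{j+t}{t}$. As no coefficient is negative, we obtain
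$$S_\phi(A;T)\geq\frac{T^{e'}}{(1-T^n)^{t+1}}\qquad\text{for }0<T<1.$$
So the pole has order $t+1$.
\end{proof}

\begin{remark}
Let $p>1$. With a larger $n$, the conclusions of Theorem \ref{thm-series} hold for every $A$ such that the $p$-primary part $\Psi_d$ of $\Phi_{K(d)}$ has bounded order for $d\in\N'$. Indeed, choose $m\in\N'$ with $|\Psi_m|$ maximal. By Lemma \ref{lem-trace}(1), we have $\Psi_{dm}=\Psi_m$, and $\Psi_d$ is the group of invariants of $\Gal(K(dm)/K(d))$ in it. So $|\Psi_d|$ depends only on $\gcd(d,m)$. By Theorem \ref{thm-main}, formula \eqref{eq-coef} holds with the extra factor $h=|\Psi_d|/|\Psi_a|$, and the same proof applies with $n=pem$. This covers the wildly ramified elliptic curves treated separately in \cite[\S6.2]{HN}, where $k$ is algebraically closed: they have additive reduction over every $K(d)$, and hence at most four components.
\end{remark}

\end{document}
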